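# A short elementary proof of the Ibrogimov–Langer–Langer–Tretter formula for the essential spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ibrogimov, H. Langer, M. Langer and Tretter determined the essential spectrum of a singular 2×2 system of differential equations of mixed order on the half-line. We give a short, self-contained proof of their full theorem. It consists of two explicit singular sequences, the variation-of-constants formula and one integration by parts. All computations take place on compactly supported functions, and no result from the spectral theory of differential operators is used.

## 1. The theorem

In $L^2(0,\infty)^2$ consider the symmetric operator

$$
\mathcal A_0\binom uv=\binom{-(pu'+\bar b v)'+qu+\bar c v}{bu'+cu+dv},
\qquad \mathcal D=C_0^2((0,\infty))\oplus C_0^1((0,\infty)),
$$

where the subscript $0$ on a function space means compact support. The coefficients are functions on $[0,\infty)$ satisfying:

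**(A)** $p,b,c,d$ are $C^1$, $q$ is continuous, $p,q,d$ are real, and $p>0$.

**(B1)** The limit $d_\infty=\lim_{t\to\infty}d(t)$ exists in $[-\infty,\infty]$.

**(B2)** $|b|+|c|\le C(1+|d|)$ for some constant $C$.

Put

$$
\Delta=d-\frac{|b|^2}{p},\qquad R=\overline{\Delta([0,\infty))},\qquad \Omega=\mathbb R\setminus(R\cup\{d_\infty\}).
$$

For real $\lambda\ne d_\infty$, the following functions are defined for all large $t$:

$$
\pi_\lambda=p-\frac{|b|^2}{d-\lambda},\qquad
\rho_\lambda=-\frac{2\operatorname{Im}(b\bar c)}{d-\lambda}+i\pi_\lambda',\qquad
\kappa_\lambda=q-\lambda-\frac{|c|^2}{d-\lambda}+\Big(\frac{\bar bc}{d-\lambda}\Big)'.
$$

The remaining assumptions are:

**(B3a)** For some real $\lambda_0\neq d_\infty$, the function $\pi_{\lambda_0}$ is bounded near $\infty$.

**(B3b)** For every $\lambda\in\Omega$, the functions $\rho_\lambda$, $\kappa_\lambda$ and $1/\pi_\lambda$ are bounded near $\infty$.

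**(C)** For every $\lambda\in\Omega$, the following limits exist and are finite:

$$
r(\lambda)=\lim_{t\to\infty}\frac{\rho_\lambda(t)}{\pi_\lambda(t)},\qquad
k(\lambda)=\lim_{t\to\infty}\frac{\kappa_\lambda(t)}{\pi_\lambda(t)}.
$$

A closed operator is *Fredholm* if its kernel has finite dimension and its range is closed and has finite codimension. The essential spectrum $\sigma_{\rm ess}(\mathcal A)$ is the set of $\lambda\in\mathbb C$ for which $\mathcal A-\lambda$ is not Fredholm.

**Theorem** ([ILLT, Theorem 4.3]). *Under these assumptions $r(\lambda)$ and $k(\lambda)$ are real, and every closed symmetric extension $\mathcal A$ of $\mathcal A_0$ satisfies*

$$
\sigma_{\rm ess}(\mathcal A)\setminus\{d_\infty\}
=\Big(R\cup\{\lambda\in\Omega:\ r(\lambda)^2-4k(\lambda)\ge0\}\Big)\setminus\{d_\infty\}.
$$

The hypotheses are those of [ILLT], except that $p,b,d$ are required to be $C^2$ there.

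## 2. Earlier proofs and what is new

The original proof [ILLT] has five ingredients.

1. It computes the adjoint $\mathcal A_0^*$ and applies the extension theory of symmetric operators.
2. It splits the half-line by Glazman's decomposition principle [Gl].
3. On the bounded piece it applies the theorem of Atkinson, H. Langer, Mennicken and Shkalikov [ALMS], which produces $R$.
4. On the unbounded piece it proves a spectral equivalence with the Schur complement $-\pi_\lambda\partial_t^2+i\rho_\lambda\partial_t+\kappa_\lambda$. This uses an invertible self-adjoint extension, its form domain and a factorization of the resolvent.
5. It finds the essential spectrum of the Schur complement from [EE, Corollary IX.9.4]. One hypothesis of that result has to be weakened by inspecting its proof.

Ibrogimov, Siegl and Tretter [IST] extended the theorem to matrix-valued $d$, $C^1$ coefficients and much weaker growth conditions. They retain ingredients 1–3 and prove the equivalence in 4 using a gauge transformation, a Friedrichs extension and a finite-rank correction. Ibrogimov [I] treated non-self-adjoint systems with smooth coefficients on the whole line, using [ALMS] and pseudo-differential parametrices. Gerhat [Ge] developed an abstract theory of equivalences such as the one in 4. Earlier, Qi and Chen [QC] studied these operators through Hamiltonian systems and the limit-point/limit-circle classification, without obtaining the explicit formula.

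**What is new here is a proof that needs none of the five ingredients.** Three observations replace them.

- Two linear conditions on the data make a solution compactly supported. This gives both the inclusion $R\subset\sigma_{\rm ess}(\mathcal A)$ and the finite codimension of the range, with no description of the adjoint.
- Elements of $\mathcal D$ have zero initial data. For $\lambda\notin R$, variation of constants therefore controls them on every bounded interval, so the operator need not be decomposed.
- The inequality $r^2<4k$ says that an energy density is *pointwise* definite near infinity. One integration by parts then gives a lower bound for $\mathcal A_0-\lambda$. The Schur complement is never realized as an operator.

The reduction to a first-order system is in the spirit of [QC]. The quantity $pu'+\bar bv$, the choice of $v_n$ in Step 4, and the reality of $r$ and $k$ occur in [ILLT]; what we need about them is proved below. Truncated plane waves and energy estimates are classical tools (see [Gl]).

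## 3. Proof

Fix a closed symmetric extension $\mathcal A$ of $\mathcal A_0$. Norms are $L^2$ norms, and constants $C$ may change from line to line.

A *singular sequence* for $\lambda$ is a sequence of unit vectors $y_n\in\mathcal D$ with $y_n\to0$ weakly and $\|(\mathcal A_0-\lambda)y_n\|\to0$. If one exists, then $\lambda\in\sigma_{\rm ess}(\mathcal A)$. This is the easy half of Weyl's criterion. Indeed, if $\mathcal A-\lambda$ were Fredholm and $P$ were the orthogonal projection onto its kernel, the closed graph theorem would give

$$
1=\|y_n\|\le \|Py_n\|+C\|(\mathcal A-\lambda)y_n\|\to0 .
$$

Unit vectors tend weakly to zero whenever their supports escape to infinity or have measure tending to zero.

For $y=(u,v)\in\mathcal D$, put $w=pu'+\bar bv$. Then the equation $(\mathcal A_0-\lambda)y=F$, with $F=(f,g)$, reads

$$
u'=\frac{w-\bar bv}{p},\qquad
w'=(q-\lambda)u+\bar cv-f,\qquad
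(\Delta-\lambda)v=g-cu-\frac bp\,w. \tag{1}
$$

### Step 1. Every $\lambda\in R$ lies in the essential spectrum

Given $\varepsilon>0$, choose $t_0>0$ with $|\Delta(t_0)-\lambda|<\varepsilon$. Let $I=(t_0,t_0+\delta)$ with $0<\delta\le1$. For $v\in C_0^\infty(I)$ define

$$
w(t)=\int_0^t\bar cv,\qquad u(t)=\int_0^t\frac{w-\bar bv}{p}.
$$

Since $C_0^\infty(I)$ has infinite dimension, we can choose $v$ with $\|v\|=1$ satisfying the two linear conditions $w(t_0+\delta)=u(t_0+\delta)=0$. Then $w$ and $u$ vanish outside $I$, and $y=(u,v)\in\mathcal D$.

By Cauchy–Schwarz, $|u|+|w|\le C\sqrt\delta$, where $C$ depends only on the coefficients on $[t_0,t_0+1]$. By (1),

$$
f=(q-\lambda)u,\qquad g=(\Delta-\lambda)v+cu+\frac bp\,w .
$$

Hence $\|F\|\le\sup_I|\Delta-\lambda|+C\delta$. For a sufficiently small $\delta<\varepsilon$ we thus have $\|F\|<\varepsilon$, while $\|y\|\ge1$. Taking $\varepsilon=1/n$ and normalizing $y$ gives a singular sequence.

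### Step 2. For $\lambda\in\mathbb C\setminus R$, a lower bound implies the Fredholm property

The last equation in (1) can now be solved for $v$ on all of $[0,\infty)$. The first two equations become

$$
Y'=MY+NF,\qquad Y=(u,w),
$$

where $M$ and $N$ are continuous 2×2 matrix functions on $[0,\infty)$. Let $\Phi$ be a fundamental matrix of $Y'=MY$. The solution with $Y(0)=0$ is

$$
Y(t)=\Phi(t)\int_0^t\Phi^{-1}NF. \tag{2}
$$

This formula applies to every $y\in\mathcal D$. With Cauchy–Schwarz and the last equation in (1), it gives, for each $T>0$,

$$
|u(T)|+|w(T)|+\|y\|_{L^2(0,T)}\le C_T\|F\|. \tag{3}
$$

Conversely, let $F\in C_0^\infty((0,\infty))^2$ satisfy the two scalar conditions $\int_0^\infty\Phi^{-1}NF=0$. Define $u,w$ by (2) and $v$ by the last equation in (1). These functions lie in $C_0^1((0,\infty))$ and satisfy (1), whose first equation shows that $u\in C^2$. So $F\in\operatorname{ran}(\mathcal A_0-\lambda)$.

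Thus this range, together with at most two further vectors, spans a dense subspace. Therefore

$$
\dim\operatorname{ran}(\mathcal A_0-\lambda)^\perp\le2. \tag{4}
$$

We claim that $\mathcal A-\lambda$ is Fredholm whenever

$$
\|y\|\le C\|(\mathcal A_0-\lambda)y\|\qquad\text{for all }y\in\mathcal D. \tag{5}
$$

Since $\mathcal A$ is closed, (5) implies that $\operatorname{ran}(\mathcal A-\lambda)$ contains the closure of $\operatorname{ran}(\mathcal A_0-\lambda)$. That closure has finite codimension by (4), so $\operatorname{ran}(\mathcal A-\lambda)$ is also closed and of finite codimension. By symmetry,

$$
\ker(\mathcal A-\lambda)\subset\operatorname{ran}(\mathcal A_0-\bar\lambda)^\perp,
$$

which has finite dimension by (4) applied to $\bar\lambda$. This proves the claim.

For non-real $\lambda$, symmetry gives (5) with $C=1/|\operatorname{Im}\lambda|$. It remains only to consider $\lambda\in\Omega$.

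### Step 3. The equations near infinity

Fix $\lambda\in\Omega$ and drop it from the notation for $\pi,\rho,\kappa,r,k$. Put

$$
\beta=\frac{\bar b}{d-\lambda},\qquad \gamma=\frac{\bar c}{d-\lambda},\qquad h=\beta c,\qquad s=2\operatorname{Im}h .
$$

Then

$$
\pi=p-\beta b,\qquad \rho=s+i\pi',\qquad \kappa=q-\lambda-\gamma c+h'.
$$

Choose $T>0$ so that $(d-\lambda)^{-1}$, $\beta$, $\gamma$, $\rho$, $\kappa$, $1/\pi$ and $\pi$ are all bounded on $[T,\infty)$. For the first three functions this is possible by (B1) and (B2), and for the next three by (B3b). For $\pi$ it follows from (B3a), because

$$
\pi-\pi_{\lambda_0}=\frac{(\lambda_0-\lambda)|b|^2}{(d-\lambda)(d-\lambda_0)}
$$

is bounded near infinity by (B1) and (B2). By continuity, $\pi$ has constant sign on $[T,\infty)$.

*The limits $r$ and $k$ are real.* Suppose $\varphi$ is a bounded real $C^1$ function and $\varphi'/\pi$ has a limit at infinity. That limit must be zero, since otherwise $\varphi'$ would eventually have constant sign and be bounded away from zero. Taking $\varphi=\pi$ gives $\operatorname{Im}r=0$. Taking $\varphi=s/2$, for which $\varphi'=\operatorname{Im}\kappa$, gives $\operatorname{Im}k=0$.

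Now let $y\in\mathcal D$. On $[T,\infty)$, the equation $bu'+cu+(d-\lambda)v=g$ reads

$$
v=\frac{g}{d-\lambda}-\bar\beta u'-\bar\gamma u. \tag{6}
$$

Substituting this into $w=pu'+\bar bv$ and into the second equation in (1) gives

$$
w=\pi u'-hu+\beta g,\qquad w'=(q-\lambda-\gamma c)u-\bar hu'+\gamma g-f.
$$

Since $h-\bar h=is$, the function $z=w+hu$ satisfies

$$
z=\pi u'+\beta g,\qquad z'=isu'+\kappa u+\gamma g-f. \tag{7}
$$

### Step 4. If $r^2\ge4k$, then $\lambda$ lies in the essential spectrum

Choose a real $\xi$ with $\xi^2-r\xi+k=0$, and a function $\chi\in C_0^\infty((1,2))$ with $\|\chi\|=1$. For $n>T$ put

$$
u_n(t)=n^{-1/2}\chi(t/n)e^{i\xi t},\qquad v_n=-\bar\beta u_n'-\bar\gamma u_n .
$$

Then $y_n=(u_n,v_n)\in\mathcal D$ is supported in $(n,2n)$, and $\|y_n\|\ge\|u_n\|=1$. By (6) and (7), $(\mathcal A_0-\lambda)y_n=(f_n,0)$, where

$$
f_n=-\pi u_n''+i\rho u_n'+\kappa u_n .
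$$

Both $\|u_n'-i\xi u_n\|$ and $\|u_n''+\xi^2u_n\|$ are $O(1/n)$. Since $\pi,\rho,\kappa$ are bounded,

$$
\|f_n\|\le C\sup_{t\ge n}\Big|\xi^2-\frac\rho\pi\,\xi+\frac\kappa\pi\Big|+O(1/n)\longrightarrow0 .
$$

So $y_n/\|y_n\|$ is a singular sequence.

### Step 5. If $r^2<4k$, then $\lambda$ does not lie in the essential spectrum

By Step 2 it suffices to prove (5). For $y\in\mathcal D$, equations (7) give

$$
\operatorname{Re}(z\bar u)'=\pi\,Q_t(u',u)+\operatorname{Re}\big(\beta g\,\bar u'+(\gamma g-f)\bar u\big), \tag{8}
$$

where $Q_t$ is the Hermitian form on $\mathbb C^2$ given by

$$
Q_t(x_1,x_2)=|x_1|^2-\frac{s(t)}{\pi(t)}\operatorname{Im}(x_1\bar x_2)+\frac{\operatorname{Re}\kappa(t)}{\pi(t)}|x_2|^2 .
$$

As $t\to\infty$, this form converges to $|x_1|^2-r\operatorname{Im}(x_1\bar x_2)+k|x_2|^2$, which is positive definite because $r^2<4k$. Since $1/\pi$ is bounded, we can enlarge $T$ and find $m>0$, both independent of $y$, such that

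$$
|\pi(t)|\,Q_t(x_1,x_2)\ge m\big(|x_1|^2+|x_2|^2\big)\qquad(t\ge T).
$$

Put $E=\big(\int_T^\infty(|u'|^2+|u|^2)\big)^{1/2}$ and integrate (8) over $[T,\infty)$. As $u$ has compact support, $\pi$ has constant sign, and $\beta,\gamma$ are bounded, we obtain

$$
mE^2\le\Big|\int_T^\infty\pi\,Q_t(u',u)\,dt\Big|\le|z(T)u(T)|+C\|F\|E .
$$

Since $z(T)=w(T)+h(T)u(T)$, estimate (3) bounds the boundary term by $C\|F\|^2$. Hence $mE^2\le C\|F\|^2+C\|F\|E$, and so $E\le C\|F\|$.

By (6), also $\|v\|_{L^2(T,\infty)}\le C\|F\|$. Together with (3), these bounds give $\|y\|\le C\|F\|$, which is (5).

Steps 1, 2, 4 and 5 decide every $\lambda\in\mathbb C\setminus\{d_\infty\}$, and the theorem follows. ∎

## 4. What the proof uses

Steps 1 and 2 use only (A). Steps 3–5 concern one real $\lambda\notin R$ at a time. They use only that $(d-\lambda)^{-1}$, $\beta$, $\gamma$, $\pi$ and $1/\pi$ are bounded near infinity, and that the limits $r$ and $k$ exist and are finite. Boundedness of $\rho$ and $\kappa$ then follows.

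The equivalence

$$
\lambda\in\sigma_{\rm ess}(\mathcal A)\iff r(\lambda)^2\ge4k(\lambda)
$$

therefore holds at every such $\lambda$, whether or not $d$ has a limit. We make no claim about the more general results of [IST] and [I].
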